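# Exact Location and Universal Jump of the Kink-Antikink Unbinding Transition in the Domain Wall Coulomb Gas of the Fully Frustrated XY Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Coulomb gas of kinks on a domain wall of the two dimensional fully frustrated XY model unbinds exactly at $T_w=\pi\Upsilon/4$, where $\Upsilon$ is the bulk stiffness. The proof holds for every kink core energy, for scale dependent screening, and on rough walls. We obtain the infinite size twist free energy at all $T\neq T_w$, and find that its barrier jumps from $T_w\ln(1+\sqrt2)$ to zero. The proof also locates the transition of the inverse square discrete Gaussian chain.

## I. Introduction

The two dimensional fully frustrated XY (FFXY) model [1] has a continuous phase symmetry and a twofold chiral degeneracy, coupled through its domain walls. A step of unit height on a wall, or kink, carries half a vortex [2]. Using Bulgadaev's renormalization group analysis [3], Korshunov [4] predicted that kinks unbind at $T_w=\pi\Upsilon/4$, and that phase coherence across the wall is then lost.

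Olsson and Teitel [5] observed this transition in simulations. They placed it between $0.68J$ and $0.74J$, against a predicted $0.71J$, and showed that a one dimensional lattice gas of kinks reproduces the qualitative behavior of the full model. Finite size effects were large in both systems.

The same gas describes the Schmid transition of a dissipative quantum particle [6]. Its continuum limit is integrable [7,8]. The independence of its critical point from the fugacity has been questioned [9], and has since been strongly supported by conformal field theory and simulations [10,11].

Rigorous results, stated for the equivalent discrete Gaussian chain, cover only parts of the phase diagram. Kjaer and Hilhorst [12] found a self-dual point for one special interaction. Fröhlich and Zegarlinski [13] proved binding at sufficiently low temperature, and Marchetti [14] extended this to any $T<T_w$ if the core energy is large enough. At sufficiently high temperature, Garban [15] proved the unrenormalized Gaussian limit predicted by Slurink and Hilhorst [16].

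In this paper we determine the large scale state of the kink gas at every $T\ne T_w$ and every core energy. To our knowledge this is the first proof that the gas passes directly from full locking to full decoupling at $T_w$. It gives closed forms for the three measures of phase coherence used in Ref. [5]. As in Refs. [4,5], the reduction of the FFXY wall to a kink gas is a physical assumption. Our theorem concerns the gas.

## II. The Model

### A. The fully frustrated XY model

The Hamiltonian is $\sum_{\langle ij\rangle}V(\phi_i-\phi_j-A_{ij})$, where $V$ has coupling $J$ and the $A_{ij}$ sum to $\pi$ around each plaquette. On an $L\times(L+1)$ torus with $L$ even, one domain wall runs along $x$. Let $F(\Delta)$ be the free energy with a twist $\Delta$ across the wall. Phase coherence is measured by the helicity modulus $\Upsilon_y=F''(0)$, the barrier $\Delta F=F(\pi/2)-F(0)$, and the helicity modulus $\Upsilon_y(k)$ at a wavevector $k=2\pi j/L$ along the wall.

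### B. The Coulomb gas

Treat the bulk as a linear medium of stiffness $\Upsilon$. Site $x$ of the wall carries vorticity $n_x/2$, with $n_x\in\mathbb Z$ and $\sum_x n_x=0$. The Boltzmann weight is $e^{-(n,Cn)/2}$, with

$$C(x,x')=2g\,G(\mathbf r_x-\mathbf r_{x'})+\frac{2E_c}{T}\delta_{xx'},\qquad g=\frac{\pi\Upsilon}{4T}.\tag{1}$$

Here $G\sim-\ln r$ is the $L\times L$ lattice Coulomb potential, and $E_c\ge0$ is a core energy. Thus $T_w$ corresponds to $g=1$. For a straight wall, the eigenvalues of $C$ at small $k$ approach

$$C_0(k)=\frac{2\pi g}{|k|}\coth\frac{L|k|}2 .\tag{2}$$

We need only the following property. For every $\eta>0$ there are a constant $K$ and a length $M=L^{o(1)}$ such that, for large $L$,

$$W^{-1}C_0\le C\le WC_0,\qquad W(k)=\begin{cases}1+\eta,&|k|\le 1/M,\\ K,&1/M<|k|\le\pi,\end{cases}\tag{3}$$

as quadratic forms on neutral configurations. A straight wall satisfies Eq. (3) for any $E_c$. It still does so if $\Upsilon$ is replaced by any continuous positive function $\Upsilon(k)$, with $g$ set by $\Upsilon(0)$. Rough walls are treated in Sec. III F. Below, $K$ denotes a constant whose value may change.

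The twist couples to the dipole moment [5]. Put $\theta_x=2\pi x/L$, $\Theta=\sum_x n_x\theta_x$ and $R_p=\langle\cos p\Theta\rangle$. Moving the wall by one row shifts the twist by $\pi$, so

$$e^{-F(\Delta)/T}\propto\sum_{m\in\mathbb Z}\Big\langle e^{-\Upsilon(\Delta-\Theta/2-\pi m)^2/2T}\Big\rangle\propto1+2\sum_{p\ge1}e^{-\pi p^2/2g}R_p\cos2p\Delta .\tag{4}$$

With $n_k=\sum_xn_xe^{ikx}$, the finite wavevector response is

$$\Upsilon_y(k)=\Upsilon\Big[1-\frac{g}{\pi j^2}\langle|n_k|^2\rangle\Big].\tag{5}$$

We will also use integer heights $h_x$, defined up to a constant by $n=\nabla h$. They form a discrete Gaussian chain with quadratic form $A=\nabla^{\mathsf T}C\nabla$. Their spatial mean $\bar h$ satisfies $\Theta=-2\pi\bar h$ modulo $2\pi$.

## III. Analytical Results

### A. Helicity modulus

**Theorem.** *Assume Eq. (3), and let $L\to\infty$ at fixed $p,j\geq1$.*

*(a) If $g>1$, then $R_p\to1$ and $\langle|n_k|^2\rangle\to0$.*

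*(b) If $g<1$, then $R_p\to0$, and the modes $n_k$ converge to independent complex Gaussians with $\langle|n_k|^2\rangle\to(j/g)\tanh\pi j$.*

The series in Eq. (4) converges uniformly with all its derivatives. Below $T_w$ we therefore obtain $\Upsilon_y(k)\to\Upsilon$ and

$$\Delta F\to T\ln\frac{\sum_{p\in\mathbb Z} e^{-\pi p^2/2g}}{\sum_{p\in\mathbb Z}(-1)^pe^{-\pi p^2/2g}},\qquad
\frac{\Upsilon_y}{\Upsilon}\to1-4\pi g\,\frac{\sum_{m\in\mathbb Z} m^2e^{-2\pi gm^2}}{\sum_{m\in\mathbb Z}e^{-2\pi gm^2}}.\tag{6}$$

Above $T_w$,

$$\Delta F\to0,\qquad\Upsilon_y\to0,\qquad\Upsilon_y(k)\to\Upsilon\Big[1-\frac{\tanh(Lk/2)}{Lk/2}\Big].\tag{7}$$

The last expression gives the limiting form of the collapse in $Lk$ found in Ref. [5].

At $g=1$, the first ratio in Eq. (6) is the classical theta function value $\vartheta_3/\vartheta_4=1+\sqrt2$ at nome $e^{-\pi/2}$. The jumps for a square sample are thus

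$$\Delta F(T_w^-)=T_w\ln(1+\sqrt2),\qquad\Upsilon_y(T_w^-)\simeq0.953\,\frac{4T_w}{\pi}.\tag{8}$$

To prove the theorem, we bound the gas with $g<1$ by a gas whose fugacity vanishes as $L\to\infty$. That gas has the same continuum limit as a solvable one. The bound holds for every value of the continuum fugacity $\zeta$, so we may finally send $\zeta\to\infty$. The case $g>1$ follows by duality.

### B. Correlation inequalities

For a lattice $\Lambda$ with weight $e^{-(n,Cn)/2}$, let $f(v)=\langle\cos(v,n)\rangle$. Let $\rho(v)$ be the total weight of $\Lambda+v$ divided by that of $\Lambda$. By Poisson summation, $\rho(v)$ equals $f(2\pi v)$ for the dual lattice with form $4\pi^2C^{-1}$. Hence $0<f,\rho\le1$. Completing the square gives

$$1\le\langle e^{(v,n)}\rangle=e^{(v,C^{-1}v)/2}\rho(C^{-1}v)\le e^{(v,C^{-1}v)/2}.\tag{9}$$

Thus variances are at most their Gaussian values, and convergence of the modes in law implies convergence of their moments. The dual of the lower bound is $f(v)\ge e^{-(v,C^{-1}v)/2}$.

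We use the inequality of Regev and Stephens-Davidowitz [17], valid for any lattice and any positive definite form:

$$f(v)^2f(v')^2\le f(v+v')f(v-v').\tag{10}$$

At second order in $v'$, it implies that the covariance of $(v',n)^2$ and $\cos(v,n)$ is nonpositive. So $f$ increases with $C$ and, by duality, $\rho$ decreases with $C$.

For a form defined on all integer configurations, let $S$ be the ratio of the partition functions with total charge one and zero. It is the limit, as $m\to\infty$, of $\rho$ for the lattice of configurations with total charge divisible by $m$. Hence $S$ also decreases with $C$. Semidefinite forms follow by continuity.

Consequently, each of the following operations can only increase $f$ and decrease $S$:

1. Increasing $C$.
2. Forbidding charges on some sites, which is a limit of operation 1.
3. Replacing the integers $n_x$ by a grand canonical gas of charges $\pm1$, with any fugacity $t$ per site.

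To justify operation 3, write each $n_x$ as a sum of $m$ integers $n'$, each with an extra weight $e^{-En'^2}$. This is again a lattice Gaussian, and its form increases with $E$. As $E\to0$, the induced weight of $n_x$ becomes flat and the original gas is recovered. For $e^{-E}=t/m$ and $m\to\infty$, it becomes the grand canonical weight $I_{n_x}(2t)$, a Bessel function.

### C. A solvable gas

Let $0<g<1$ and $d_s(\theta)=(2\cosh s-2\cos\theta)^{1/2}$. Consider particles with signs $\sigma_i=\pm1$ at angles $\theta_i$, and define

$$Z_{pQ}=\sum_{r\ge0}\frac{\zeta^r}{r!}\int\delta_{Q,\sum_i\sigma_i}\;e^{ip\sum_i\sigma_i\theta_i}\prod_{i<j}w_{ij}.\tag{11}$$

Here $\int$ sums over signs and averages over positions. We need two versions, each with a cutoff $\epsilon$.

* In the *lattice gas*, the angles take $N$ equally spaced values and $w_{ij}=d_\epsilon(\theta_i-\theta_j)^{2g\sigma_i\sigma_j}$. We set $\epsilon=N^{-1/\gamma}$, with fixed $\gamma\in(g,1)$.
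* In the *two ring gas*, the angles are continuous. The weight is $d_0^{2g}$ for like charges and $d_\epsilon^{-2g}$ for unlike charges.

The second gas is solved by the Jack polynomial method of Fendley, Lesage and Saleur [8]. They treated $\epsilon=0$, where the integrals converge only for $g<1/2$. Related uses of the method appear in Ref. [18].

Set $a(u)=\Gamma(u+g)/[\Gamma(g)\Gamma(u+1)]$. For a partition $\lambda_1\ge\dots\ge\lambda_r\ge0$, put $u_i=\lambda_i+g(r-i)$. The Jack polynomials with parameter $1/g$ satisfy [19]

$$\prod_{i,j}(1-x_iy_j)^{-g}=\sum_\lambda c_\lambda P_\lambda(x)P_\lambda(y),$$

$$\frac{c_\lambda}{r!}\oint P_\lambda\overline{P_\mu}\prod_{i<j}|x_i-x_j|^{2g}=\delta_{\lambda\mu}\prod_{i=1}^ra(u_i),\tag{12}$$

where $\oint$ averages each $x_i$ over the unit circle. Multiplying $P_\lambda$ by $(x_1\cdots x_r)^p$ adds $p$ to every part of $\lambda$.

Write $d_\epsilon^{-2g}=e^{-g\epsilon}|1-e^{-\epsilon+i\theta}|^{-2g}$, expand both conjugate factors, and integrate using Eq. (12). The result is

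$$Z_{p0}=Y(0,p),\qquad Z_{01}=\zeta\,Y(0,g),$$

$$Y(s,t)=\sum_{r\geq0}\sum_\lambda\prod_{i=1}^rb(u_i+s)\,b(u_i+t),\qquad b(u)=\zeta\,a(u)\,e^{-\epsilon(u+g/2)}.\tag{13}$$

These sums converge for $\epsilon>0$.

For $g<1$, $a(u)$ is proportional to $\int_0^1x^{u+g-1}(1-x)^{-g}dx$. Hence $b(u)$ is decreasing and log convex, and so is $Y(s)\equiv Y(s,s)$. Separating the terms with $\lambda_r=0$ gives

$$Y(s,t)=Y(s+1,t+1)+b(s)b(t)\,Y(s+g,t+g).$$

Since $g<1$ and $Y$ decreases in each argument,

$$b(s)b(t)\le\frac{Y(s,t)}{Y(s+g,t+g)}\le1+b(s)b(t).\tag{14}$$

Put $b_j=b(jg)$ and apply Eq. (14) $m$ times. For $p\geq1$ we have $Y(s,s+p)\le Y(s)$ and $b(u+p)/b(u)\le(u+g)/(u+1)$. Therefore

$$\frac{Z_{p0}}{Z_{00}}\le\prod_{j=0}^{m-1}\Big[b_j^{-2}+\frac{j+1}{j+1/g}\Big].\tag{15}$$

For the charged sector, log convexity of $b$ and then of $Y$ gives, at $s=mg$,

$$\frac{Y(s,s+g)}{Y(s)}\ge\frac{Y(s+g/2)}{Y(s)}\ge\Big[\frac{Y(s)}{Y(s-g)}\Big]^{1/2}\ge(1+b_{m-1}^2)^{-1/2}.$$

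Combining this with Eq. (14) and $\zeta\ge b_0$, we find

$$\frac{Z_{01}}{Z_{00}}\ge\frac{b_m}{(1+b_{m-1}^2)^{1/2}}\prod_{j=0}^{m-1}\frac{b_j^2}{1+b_j^2}.\tag{16}$$

Now take $\epsilon\to0$, then $\zeta\to\infty$, then $m\to\infty$. The bound (15) tends to zero like $m^{1-1/g}$. The bound (16) tends to $\lim_m a(mg)/a(mg-g)=1$.

### D. Cutoff dependence

**Lemma.** *For fixed $0<g<\gamma<1$ and $\zeta>0$, the ratio $Z_{pQ}/Z_{00}$ has the same limit in both gases as $\epsilon\to0$.*

We use the continuous Mayer expansion of Brydges and Kennedy [20]. That only the vacuum energy needs renormalizing for $g<1$ was proved, for continuum cutoffs, by Lacoin, Rhodes and Vargas [21]. Here we need a bound that covers both of our gases and extends to complex $g$.

The Poisson kernel

$$\Pi_s(\theta)=\partial_s\ln d_s(\theta)=\sum_{m\in\mathbb Z}\frac{s}{s^2+(\theta+2\pi m)^2}$$

is positive and positive definite. Write $\hat s=d_s(0)=2\sinh(s/2)$. For $\epsilon<\ell\le1$,

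$$w_{ij}=d_\ell^{\,2g\sigma_i\sigma_j}\exp\Big[-2g\int_0^\ell\chi_s\Pi_s\,ds\Big].\tag{17}$$

For $s>\epsilon$, $\chi_s=\sigma_i\sigma_j$. For $s<\epsilon$, $\chi_s=0$ in the lattice gas and $\chi_s=\delta_{\sigma_i\sigma_j}$ in the two ring gas.

For a set $I$ of $r$ particles and any $0<\ell\le1$, let $\Phi_\ell(I)$ be the connected (Ursell) function of the exponential factors in Eq. (17). It equals one for $r=1$. Define

$$\Pi_s(I,J)=\sum_{i\in I,\,j\in J}\chi_s\Pi_s(\theta_i-\theta_j),$$

so that $\Pi_s(I,I)\ge0$. Differentiating $\Phi_\ell$ in $\ell$ and solving the resulting linear equation gives, for $r\ge2$,

$$\Phi_\ell(I)=-g\int_0^\ell ds\,\Big(\frac{\hat\ell}{\hat s}\Big)^{gr}e^{-g\int_s^\ell\Pi_t(I,I)\,dt}\sum_{\emptyset\ne J\subsetneq I}\Pi_s(J,I\setminus J)\,\Phi_s(J)\,\Phi_s(I\setminus J).\tag{18}$$

Allow $g$ to be complex, with real part $g'\in(0,\gamma)$. All constants below are independent of $\epsilon$ and locally uniform in $g$.

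To measure how visible a cluster is at scale $\ell$, match some of its charges into opposite pairs. Assign a cost $d/\ell$ to a pair at distance $d$, and a cost one to each unmatched charge. Let $\omega_\ell(I)\le r$ be the minimal total cost. We need two estimates.

*Interaction of two clusters.* Whenever $\Phi_s(I)\Phi_s(J)\ne0$, the average over allowed rigid rotations of $J$ satisfies

$$\overline{|\Pi_s(I,J)|}\le Ks^{\gamma-1}\omega_s(I)\,\omega_s(J).\tag{19}$$

The average of any translate of $\Pi_s$ is $1/2$ in the continuum. On the lattice it is at most $K(1+1/(Ns))\le Ks^{\gamma-1}$ for $s\ge\epsilon$. Each matched pair replaces $\Pi_s$ by the integral of its derivative over an arc of length $d$. Since $|\partial_\theta^m\Pi_s|\le Ks^{-m}\Pi_s$ for $m=1,2$, this supplies a factor $d/s$. Summing proves Eq. (19) for $s>\epsilon$. For $s<\epsilon$, only the two ring gas contributes. Each cluster then has a single sign, so $\omega_s$ is its size and Eq. (19) is immediate.

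*Self energy of a cluster.* For every configuration, over the range of $s$ that contributes to Eq. (18),

$$\omega_\ell(I)\,e^{-g'\int_s^\ell\Pi_t(I,I)\,dt}\le\min\{r,\;K_r(s/\ell)^{g'}\}.\tag{20}$$

Suppose first that $s\ge\epsilon$. Replacing $t\Pi_t(\theta)$ by the indicator of $|\theta|\le t$ changes its integral against $dt/t$ by a bounded amount, uniformly in $|\theta|\le\pi$.

Call $t$ regular if no interparticle distance lies in $(t,2t]$. The other scales have $dt/t$ measure at most $r^2\ln2$. At a regular scale, "distance at most $t$" is an equivalence relation. After the replacement, $t\Pi_t(I,I)$ is therefore the sum of the squared charges of its classes.

Let $t_*$ be the infimum of the regular scales in $[s,\ell]$ at which all classes are neutral, or $\ell$ if there are none. Below $t_*$, some class is charged at every regular scale, so

$$\int_s^\ell\Pi_t(I,I)\,dt\ge\ln(t_*/s)-K_r .$$

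Matching within classes gives $\omega_\ell\le rt_*/\ell$. These two bounds imply Eq. (20), because $g'<1$. In the two ring gas, the range $t<\epsilon$ is included by using $\Pi_t(I,I)\ge\Pi_t(0)\ge1/t$.

*Summation of the expansion.* Define $B_r(\ell)=\frac1{r!}\int|\Phi_\ell|\,\omega_\ell$, so that $B_1=2$. Equations (18)–(20) give

$$B_r(\ell)\le K\int_0^\ell ds\,s^{\gamma-1}\Big(\frac{\hat\ell}{\hat s}\Big)^{g'r}\min\{r,K_r(s/\ell)^{g'}\}\sum_{m=1}^{r-1}B_m(s)B_{r-m}(s).$$

Insert the inductive bound $B_m(s)\le\beta_m\hat s^{\gamma(m-1)}$ and put $x=\hat s/\hat\ell$. The remaining integral is

$$\int_0^1dx\,x^{\gamma(r-1)-g'r-1}\min\{r,K_rx^{g'}\}.$$

The second entry of the minimum makes it finite for every $r\ge2$, since $(\gamma-g')(r-1)>0$. The first entry bounds it uniformly for large $r$. We may thus take $\beta_r=K\sum_m\beta_m\beta_{r-m}$. This is the Catalan recursion, so

$$B_r(\ell)\le K^r\hat\ell^{\gamma(r-1)}.\tag{21}$$

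For a real function $\psi$ with $e^{i\psi}$ smooth on the circle, define

$$\mathcal V(\psi)=\sum_{r\ge1}\frac{(\zeta\hat\ell^{-g})^r}{r!}\int\Phi_\ell\,e^{i\sum_i\sigma_i\psi(\theta_i)}.$$

Fix $\ell$ so small that $K\zeta\hat\ell^{\gamma-g'}<1/2$. Since

$$\big|e^{i\sum_i\sigma_i\psi(\theta_i)}-1\big|\le(2+\|\psi'\|_\infty)\,\omega_\ell,$$

the series for $\mathcal V(\psi)-\mathcal V(0)$ converges uniformly in $\epsilon$. Its sum is at most $K_\ell(2+\|\psi'\|_\infty)$ in modulus. The series for $\mathcal V(0)$ converges at each fixed $\epsilon$, because for large $r$ the last integration above also proves Eq. (21) without the factor $\omega_\ell$.

*Equality of the limits.* The $r$th term of $\mathcal V(\psi)-\mathcal V(0)$ is analytic in the strip $0<g'<\gamma$, and is locally bounded there uniformly in $\epsilon$. For real $g$, $|\Phi_\ell|\le K_r\prod_{i<j}d_\epsilon^{-2g}$. By Hölder's inequality, this has bounded mean square in both gases if $2gr(r-1)\le\gamma$.

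Away from coincident points, the two integrands converge locally uniformly to the same function. The $r$th terms therefore have a common limit for small real $g$. By Vitali's theorem they have a common limit throughout the strip. Hence so does $\mathcal V(\psi)-\mathcal V(0)$.

Return to real $g$. Let $\alpha$ be a uniform angle, and let $\varphi$ be the smooth Gaussian field with covariance $-2g\ln|1-e^{-\ell+i\theta}|$. This field generates the first factor of Eq. (17), giving

$$e^{-\mathcal V(0)}Z_{pQ}=e^{g\ell Q^2/2}\,\mathbb E\Big[e^{-iQ\alpha}\,e^{\mathcal V(\alpha+\varphi+p\theta)-\mathcal V(0)}\Big].\tag{22}$$

All exponential moments of $\|\varphi'\|_\infty$ are finite, so dominated convergence applies. Charge conjugation makes $\mathcal V$ real, so the limit for $p=Q=0$ is positive. This proves the lemma.

### E. Infinite size limit

Let $C_1$ have eigenvalues $2\pi gW(k)/|k|$, and eigenvalue zero at $k=0$. Suppose $g_1=(1+\eta)g<1$. For a point $z$ of the open unit disk, introduce a background of total charge one,

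$$\mathcal P_z(x)=\frac1L\Big[1+2\,\mathrm{Re}\sum_{0<j<L/2}(\bar ze^{i\theta_x})^j\Big].$$

Define $C_1^z(x,x')=(\delta_x-\mathcal P_z,\,C_1(\delta_{x'}-\mathcal P_z))$, which agrees with $C_1$ on neutral configurations. We first show that

$$R_p[C_1]\to0,\qquad S[C_1^z]\to1.\tag{23}$$

Summation by parts gives

$$C_1(x)=-2g_1\ln d_0(\theta_x)+O(M/|x|),\qquad C_1(0)=2g_1\ln L+O(1+\ln M),$$

where $|x|$ is the distance on the ring. Up to negligible errors $O(|z|^{L/2\pi M})$,

$$(C_1\mathcal P_z)(x)=-2g_1\ln|1-\bar ze^{i\theta_x}|,\qquad(\mathcal P_z,C_1\mathcal P_z)=-2g_1\ln(1-|z|^2).$$

In terms of the Möbius map $\mu(\xi)=(\xi-z)/(1-\bar z\xi)$, these combine, for $x\neq x'$, into

$$C_1^z(x,x')=-2g_1\ln\big|\mu(e^{i\theta_x})-\mu(e^{i\theta_{x'}})\big|+O(M/|x-x'|).\tag{24}$$

Take $N=\lfloor L/(M\ln L)\rfloor$ and $\vartheta_l=2\pi l/N$. Keep only the sites $x_l$ nearest to the points $\mu^{-1}(e^{i\vartheta_l})$. On these sites, compare $C_1^z$ with

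$$C'_{ll'}=-2g_1\ln d_\epsilon(\vartheta_l-\vartheta_{l'}),\qquad\epsilon=N^{-1/\gamma},\quad g_1<\gamma<1.$$

The absolute off-diagonal row sums of $C'-C_1^z$, including rounding errors, are

$$O(MN\ln N/L)+O(\epsilon^2N^2)=O(1).$$

The diagonal entries are $2g_1[\gamma^{-1}-1+o(1)]\ln L$. Diagonal dominance gives $C_1^z\le C'$ and $C'\geq1$ for large $L$.

The three operations of Sec. III B now bound $S[C_1^z]$ from below by $Z_{01}/Z_{00}$ of the lattice gas with coupling $g_1$, for any $\zeta$. With $z=0$, they also bound $R_p[C_1]$ from above by $Z_{p0}/Z_{00}+o(1)$. The error comes from replacing $\theta_{x_l}$ by $\vartheta_l$ before operation 3, which by Eq. (9) changes $\Theta$ by a quantity of variance $O(N/L^2)$. The lemma and Eqs. (15) and (16), together with $R_p\geq0$ and $S[C_1^z]=\rho(\delta_0-\mathcal P_z)\le1$, prove Eq. (23).

*Flatness of heights.* Consider integer heights with any form $A$ such that $4\pi^2A^{-1}\le C_1$. Put $h(z)=(\mathcal P_z,h)$ and $\hat h_j=L^{-1}\sum_x h_xe^{ij\theta_x}$. Poisson summation and monotonicity give

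$$\langle\cos2\pi h(z)\rangle\ge S[C_1^z]\to1.\tag{25}$$

By Eq. (9), $\langle|\hat h_j|^2\rangle\le K/j$. The random harmonic functions $h(z)-h(0)$ are therefore tight on compact subsets of the disk. Any limit is continuous, vanishes at the origin, and by Eq. (25) is almost surely an integer at every rational point. It is thus identically zero. We conclude that $\bar h\to0$ modulo one, and $\hat h_j\to0$ for each $j\geq1$.

*Proof of (a).* For $A=\nabla^{\mathsf T}C\nabla$, the lower bound in Eq. (3) gives

$$4\pi^2A^{-1}\le\frac{2\pi}{g|k|}\,\frac{k^2\,W(k)}{4\sin^2(k/2)}.$$

After adjusting $\eta$, $K$ and $M$, the right side is bounded by a kernel $C_1$ with coupling $1/g<1$. The heights are therefore flat. Since $\Theta=-2\pi\bar h$ modulo $2\pi$ and $|n_k|\le2\pi j|\hat h_j|$, part (a) follows.

*Proof of (b).* Write $WC_0=C_1+C_2$. The part $C_2\ge0$ comes from the coth in Eq. (2). Its relative size, $\coth\pi|j|-1$, decays exponentially in $j$.

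Let $f$ refer to $C_1$, and let $\xi$ be a Gaussian vector with covariance $C_2$. Then

$$R_p[C]\le R_p[C_1+C_2]=\frac{\mathbb Ef(p\theta+\xi)}{\mathbb Ef(\xi)}.$$

We have $f(\xi)\ge e^{-X/2}$, where $X=(\xi,C_1^{-1}\xi)$ has bounded mean. So the denominator stays away from zero. Equation (10) gives $f(p\theta+\xi)\le f(p\theta)^{1/2}e^{X/2}$. Since $f\le1$ and $f(p\theta)\to0$, the numerator vanishes. Hence $R_p[C]\to0$.

Next let $v$ be a fixed trigonometric polynomial in $\theta$ with zero mean. The heights dual to the $C_1$ gas are flat, so $\rho(C_1^{-1}v)\to1$. By Eq. (9), the modes of that gas become jointly Gaussian with covariance $C_1^{-1}$.

Reweighting by the bounded factor $e^{-(n,C_2n)/2}$ changes the limiting covariance to $(WC_0)^{-1}$. High modes contribute uniformly little to this factor, by Eq. (9) and the decay of $C_2$. Therefore

$$e^{-(1+\eta)(v,C_0^{-1}v)/2}\le\langle\cos(v,n)\rangle_C\le e^{-(v,C_0^{-1}v)/[2(1+\eta)]}+o(1).$$

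Letting $\eta\to0$ shows that the modes are Gaussian with $\langle|n_k|^2\rangle\to L/C_0(k)=(j/g)\tanh\pi j$. This completes the proof.

### F. Roughening

The wall is rough on both sides of $T_w$ [4,5]. Let the kinks lie at $\mathbf r_x=(x,y(x))$, where $y$ is periodic, has bounded steps, and satisfies

$$|y(x)-y(x')|^2\le|x-x'|\ln^2L.\tag{26}$$

A random walk wall has this property with probability tending to one. We verify Eq. (3) for every such shape.

The shear that straightens the wall changes the lattice Dirichlet form by a bounded factor. The Coulomb energy is the dual form, so $K^{-1}C_0\le C\le KC_0$.

The potential $G(x,y)$ is even in $y$, and its second difference in $y$ is $O(x^{-2})$. Thus $|G(x,y)-G(x,0)|\le Ky^2/x^2$. Summing over a row and using Eq. (26), we find that $\delta C=C-C_0$ has norm at most $D=K\ln^3L$.

Take $M=D^3$. On the modes $|k|\le1/M$ we have $C_0\ge2\pi gM$, so the forms $C$ and $C_0$ agree there to relative order $D/M$. The identity

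$$C^{-1}=C_0^{-1}-C_0^{-1}\,\delta C\,C_0^{-1}+C_0^{-1}\,\delta C\,C^{-1}\,\delta C\,C_0^{-1}$$

shows that their inverses agree there to relative order $D^2/M$.

Split $n=n_<+n_>$ at $|k|=1/M$. For any $t>0$,

$$(n,Cn)\le(1+t)(n_<,Cn_<)+(1+1/t)(n_>,Cn_>).$$

For small $t$ this gives $C\le WC_0$. The same argument gives $C^{-1}\le WC_0^{-1}$, and Eq. (3) follows.

The theorem holds along every sequence of these shapes, so the convergence is uniform among them. It therefore also holds for any weighted average over them.

## IV. Discussion

We have shown that the kink gas is fully locked below $T_w=\pi\Upsilon/4$ and fully decoupled above it. There is no intermediate phase at any core energy. Olsson and Teitel identified scale dependent screening and wall roughness as two differences between their one dimensional model and the FFXY wall. As included here, neither changes the transition temperature or the limiting free energy.

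With their value $T_w\simeq0.71J$, Eq. (8) predicts jumps of about $0.63J$ in $\Delta F$ and $0.86J$ in $\Upsilon_y$. These give targets for extrapolating simulations of the full model.

The proof applies unchanged when the coth is omitted from Eq. (2), in which case the tanh is omitted from part (b). It then covers every periodic discrete Gaussian chain whose stiffness $A(k)$ is continuous, positive for $k\ne0$, and asymptotic to $2\pi g|k|$. For a ring, this establishes the Slurink–Hilhorst prediction over the whole range $g<1$, where Ref. [15] required sufficiently high temperature. It also proves that the mobility at each fixed Matsubara index tends to one for $g<1$ and to zero for $g>1$, which is the step found numerically in Ref. [11].

Our argument gives no rate of convergence and does not treat $T=T_w$ itself. Below $T_w$ it proves flatness on the scale of the system, rather than the bounded microscopic height variance of Refs. [13,14]. It allows any finite cost for multiple occupancy, but not a strict hard core. A proof for the full FFXY Hamiltonian would also require control of nonlinear bulk fluctuations and of the displacement of the wall by the kinks themselves.

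## References

1. J. Villain, J. Phys. C **10**, 1717 (1977); S. Teitel and C. Jayaprakash, Phys. Rev. B **27**, 598 (1983).
2. T. C. Halsey, J. Phys. C **18**, 2437 (1985).
3. S. A. Bulgadaev, Phys. Lett. A **86**, 213 (1981).
4. S. E. Korshunov, Phys. Rev. Lett. **88**, 167007 (2002).
5. P. Olsson and S. Teitel, arXiv:cond-mat/0304593.
6. A. Schmid, Phys. Rev. Lett. **51**, 1506 (1983). The duality $g\leftrightarrow1/g$ appears there and in Ref. [12].
7. P. Fendley, H. Saleur, and N. P. Warner, Nucl. Phys. B **430**, 577 (1994).
8. P. Fendley, F. Lesage, and H. Saleur, J. Stat. Phys. **79**, 799 (1995); arXiv:hep-th/9409176.
9. K. Masuki, H. Sudo, M. Oshikawa, and Y. Ashida, Phys. Rev. Lett. **129**, 087001 (2022); R. Daviet and N. Dupuis, Phys. Rev. B **108**, 184514 (2023).
10. N. Paris, L. Giacomelli, R. Daviet, C. Ciuti, N. Dupuis, and C. Mora, Phys. Rev. B **111**, 064509 (2025).
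11. N. Paris, O. Bouverot-Dupuis, and C. Mora, arXiv:2611.14637.
12. K. H. Kjaer and H. J. Hilhorst, J. Stat. Phys. **28**, 621 (1982).
13. J. Fröhlich and B. Zegarlinski, J. Stat. Phys. **63**, 455 (1991).
14. D. H. U. Marchetti, J. Stat. Phys. **66**, 1319 (1992).
15. C. Garban, arXiv:2312.04536. That work uses Dirichlet boundary conditions.
16. J. Slurink and H. J. Hilhorst, Physica A **120**, 627 (1983).
17. O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017), which also derives the monotonicity in $C$. For earlier comparisons of Coulomb gases, see J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).
18. X. Cao, A. Rosso, and R. Santachiara, arXiv:1509.03187; B. Bonnefont, H. Rajamäki, and V. Vargas, arXiv:2512.19441.
19. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), Sec. VI.10.
20. D. C. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987).
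21. H. Lacoin, R. Rhodes, and V. Vargas, Probab. Theory Relat. Fields **185**, 1 (2023).
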